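\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\spse}{\mathbf{SpSe}_R}

\title{Homotopy theory of spectral sequences via sums of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a commutative unital ring $R$ and an integer $r\geq 0$. Livernet and Whitehouse proved that spectral sequences of $R$-modules, with quasi-isomorphisms on page $r$ as weak equivalences, form an almost Brown category with functorial factorization, and so a partial Brown category of fibrant objects. We give a simpler proof, in which a morphism is factored by adding a direct sum of discs to its source. We then compare this factorization with those obtained from paths and cones.
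\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A morphism of spectral sequences which is invertible on one page is invertible on all later pages. Each $r\geq 0$ therefore gives a class of weak equivalences, the $E_r$-quasi-isomorphisms, consisting of the morphisms which are invertible beyond page $r$.

For filtered complexes and multicomplexes, the analogous classes are part of model structures~\cite{CELW20,FGLW}. Spectral sequences themselves lack some kernels and cokernels, so Livernet and Whitehouse introduced almost Brown categories, a variant of the categories of fibrant objects of~\cite{Brown}. Their main result~\cite[Theorem 5.3.1]{LW24} says that spectral sequences form such a category for every $r$, and hence a partial Brown category in the sense of Horel~\cite{Horel}.

Most of their proof concerns the factorization axiom. They tensor with an interval to obtain a path object, and then form a mapping path space. The differentials are $3\times 3$ matrices with signs depending on the page, and one must check that the formulas define spectral sequences and morphisms between them. In later work~\cite{LW25} they recover the structure by restricting model structures on a larger category, constructed by means of linear presheaves.

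We show that neither construction is needed. To factor morphisms into $B$, it is enough to have a natural map onto pages $0,\ldots,r$ of $B$ from a spectral sequence which vanishes after page $r$. A \emph{disc} consists of two free generators joined by a single differential, and every element of $B$ lies in the image of a disc. So we take the direct sum of all sufficiently short discs mapping to $B$. This involves no tensor products, matrices or signs. The only nonzero differential to be examined is the identity of $R$, and functoriality is a reindexing of summands.

The ingredients have the following sources. The discs come from~\cite[Section 5.5]{LW24}, where they are introduced after the main theorem in order to describe fibrations by lifting properties. Covering an ordinary chain complex by a sum of discs is classical: it is the first step of Quillen's small object argument, see for example~\cite[Section 1]{GS}. Factorization through the sum of the source and an acyclic cone is used for filtered complexes in~\cite[Proposition 3.13]{CELW20}, where the technique is attributed to Fausk. For the pullback axiom we keep the long exact sequence argument of~\cite[Section 3.2]{LW24}, which we give in full. Our contribution is the replacement of the path space construction, and the proof relies on no result from these papers.

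Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:specseq} contains two lemmas, from which we deduce the result, Theorem~\ref{T:main}, in Section~\ref{sec:main}. Section~\ref{sec:comparisons}, which is not needed for the proof, compares the factorizations.

\section{Preliminaries}\label{sec:prelim}

The definitions in this section follow~\cite{LW24}. The ground ring $R$ is commutative and unital. Modules are graded by $\ZZ\times\ZZ$, elements are homogeneous, and surjectivity is meant in each bidegree.

\subsection{Spectral sequences}

\begin{defi}
An \emph{$m$-bigraded complex} is a bigraded $R$-module with a square-zero endomorphism $d_m$ of bidegree $(-m,1-m)$. A \emph{spectral sequence} $A$ consists of an $m$-bigraded complex $A_m$ for each $m\geq 0$, called \emph{page $m$}, and isomorphisms of bigraded modules $\psi_m\colon H(A_m)\to A_{m+1}$. A \emph{morphism} $f\colon A\to B$ consists of chain maps $f_m\colon A_m\to B_m$ satisfying
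\begin{equation}\label{E:compat}
\psi_m H(f_m)=f_{m+1}\psi_m .
\end{equation}
The resulting category is written $\spse$.
\end{defi}

Morphisms can be added pagewise. Since homology commutes with direct sums, the pagewise direct sum of any set of spectral sequences is a spectral sequence, and it is their coproduct. In particular $\spse$ is additive, so finite sums are also products and $0$ is a final object.

\subsection{Almost Brown categories and partial Brown categories}

\begin{defi}
Consider a category with finite products, including a final object, and with two classes of morphisms, the \emph{weak equivalences} and the \emph{fibrations}. Members of both classes are called \emph{acyclic fibrations}. These data form an \emph{almost Brown category} if the following hold.
\begin{itemize}
\item[$(A)$] Weak equivalences include the isomorphisms and have the two-out-of-three property.
\item[$(B)$] Fibrations include the isomorphisms and are closed under composition.
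\item[$(C)$] Acyclic fibrations can be pulled back along arbitrary morphisms, and the results are acyclic fibrations.
\item[$(D)$] For each morphism $u$ there are a morphism $i$, a fibration $p$ and an acyclic fibration $s$ with $u=pi$ and $si=1$.
\item[$(E)$] Every morphism to the final object is a fibration.
\end{itemize}
It has \emph{functorial factorization} if the middle object in $(D)$ can be chosen as a functor of $u$, with $i$, $p$ and $s$ natural.
\end{defi}

The next notion is dual to~\cite[Definition 2.2]{Horel}.

\begin{defi}\label{D:PBC}
A \emph{partial Brown category of fibrant objects} is a category $\Cc$ with subcategories $f\Cc\subseteq w\Cc$, of \emph{acyclic fibrations} and \emph{weak equivalences}, both containing all isomorphisms. These must satisfy $(A)$ and $(C)$. In addition there must be endofunctors $u\mapsto i_u,\ p_u,\ s_u$ of the arrow category of $w\Cc$ such that $u=p_ui_u$ and $s_ui_u=1$, with $p_u$ and $s_u$ in $f\Cc$.
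\end{defi}

\section{Two lemmas on spectral sequences}\label{sec:specseq}

\subsection{Kernels of surjections}

\begin{lem}\label{L:kernel}
If $f\colon A\to B$ is surjective on every page, then it has a kernel $K$ in $\spse$, with $K_m=\Ker f_m$.
\end{lem}

\begin{proof}
By~\eqref{E:compat}, $H(f_m)$ is surjective. The long exact sequence of $0\to K_m\to A_m\to B_m\to 0$ therefore identifies $H(K_m)$ with $\Ker H(f_m)$, and $\psi_m$ maps this isomorphically onto $K_{m+1}$. This makes $K$ a spectral sequence and the inclusion $K\to A$ a morphism.

If $g\colon Y\to A$ satisfies $fg=0$, then each $g_m$ factors uniquely through $K_m$. The resulting chain maps satisfy~\eqref{E:compat}, because they do so after composition with the injections $K_{m+1}\to A_{m+1}$.
\end{proof}

\subsection{Discs}

\begin{defi}
Let $k\geq 0$ and $p,q\in\ZZ$. The \emph{disc} $\Dd_k(p,q)$, of \emph{length} $k$, is the following spectral sequence. Each of the pages $0,\ldots,k$ is free on generators $e$ and $e'$, of bidegrees $(p,q)$ and $(p-k,q+1-k)$. For $m<k$ we put $d_m=0$ and $\psi_m=1$. On page $k$ we put $d_ke=e'$ and $d_ke'=0$. All later pages are zero.
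\end{defi}

\begin{lem}\label{L:disc}
Every element $x$ of page $k$ of a spectral sequence $B$ lies in the image of a morphism from a disc of length $k$.
\end{lem}

\begin{proof}
Put $x_k=x$ and $x'_k=d_kx$. For $m=k-1,\ldots,0$ in turn, choose cycles $x_m,x'_m\in B_m$ with $\psi_m[x_m]=x_{m+1}$ and $\psi_m[x'_m]=x'_{m+1}$. If $x$ has bidegree $(p,q)$, define $\Dd_k(p,q)\to B$ on page $m\leq k$ by
\[
e\mapsto x_m,\qquad e'\mapsto x'_m .
\]
These are chain maps, since $x_m$ and $x'_m$ are cycles for $m<k$, while $d_kx_k=x'_k$ and $d_kx'_k=0$. Equation~\eqref{E:compat} holds for $m<k$ by our choices, and for $m\geq k$ because both sides have zero source.
\end{proof}

\section{The almost Brown category structures}\label{sec:main}

From now on an integer $r\geq 0$ is fixed.

\subsection{Weak equivalences and fibrations}

\begin{defi}
A morphism $f$ in $\spse$ is an \emph{$E_r$-quasi-isomorphism} if $f_m$ is bijective for all $m>r$. It is an \emph{$r$-fibration} if $f_m$ is surjective for all $m\leq r$.
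\end{defi}

By~\eqref{E:compat}, the first condition says precisely that $f_r$ is a quasi-isomorphism.

\subsection{The main theorem}

\begin{teo}[Livernet--Whitehouse]\label{T:main}
With the $E_r$-quasi-isomorphisms as weak equivalences and the $r$-fibrations as fibrations, $\spse$ is an almost Brown category with functorial factorization. It is also a partial Brown category of fibrant objects.
\end{teo}

\begin{proof}
Axioms $(A)$, $(B)$ and $(E)$ hold page by page.

For $(C)$, let $g\colon C\to B$ be an acyclic fibration and $u\colon A\to B$ any morphism. Then $(u,-g)\colon A\oplus C\to B$ is surjective on every page, so it has a kernel $X$ by Lemma~\ref{L:kernel}. As $\spse$ is additive, $X$ is the pullback of $g$ along $u$. We have $X_m=\{(a,c)\mid u_m(a)=g_m(c)\}$, so $X_m\to A_m$ is surjective whenever $g_m$ is surjective, and bijective whenever $g_m$ is bijective. Thus $X\to A$ is an acyclic fibration.

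For $(D)$, given a spectral sequence $B$, put
\[
QB=\bigoplus_{\sigma\colon \Dd\to B}\Dd ,
\]
with one summand for each morphism $\sigma$ from a disc $\Dd=\Dd_k(p,q)$ with $k\leq r$. Then $QB$ vanishes after page $r$. Let $\varepsilon\colon QB\to B$ be given by $\sigma$ on the summand indexed by $\sigma$. By Lemma~\ref{L:disc}, this is an $r$-fibration. Now factor $u\colon A\to B$ as
\begin{equation}\label{E:factor}
A\xrightarrow{\ i\ }A\oplus QB\xrightarrow{\ p=(u,\varepsilon)\ }B,
\end{equation}
where $i$ is the inclusion. The morphism $p$ is an $r$-fibration because $\varepsilon$ is one. The projection $s\colon A\oplus QB\to A$ satisfies $si=1$, is surjective on every page, and is bijective after page $r$. This proves $(D)$.

For $\beta\colon B\to B'$, let $Q\beta$ carry the summand indexed by $\sigma$ identically onto the summand indexed by $\beta\sigma$. Then $Q$ is a functor and $\varepsilon\circ Q\beta=\beta\varepsilon$. Hence a commutative square $\beta u=u'\alpha$ induces, functorially, a morphism $\alpha\oplus Q\beta$ commuting with $i$, $p$ and $s$. So the factorization is functorial.

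Finally, $i$ is always a weak equivalence. If $u$ is one, then $p$ is an acyclic fibration by $(A)$, and if $\alpha$ is one, then so is $\alpha\oplus Q\beta$. Thus $i$, $p$ and $s$ give the three functors required in Definition~\ref{D:PBC}, whose other conditions follow from $(A)$, $(B)$ and $(C)$.
\end{proof}

\begin{rmk}
Applying~\eqref{E:factor} to the diagonals $B\to B\times B$ gives functorial path objects. Note also that the proof uses neither the commutativity of $R$ nor the particular bidegrees of the differentials.
\end{rmk}

\section{Comparisons with paths and cones}\label{sec:comparisons}

\subsection{The mapping path space}

In~\cite[Section 5.2]{LW24}, page $m\leq r$ of the mapping path space of $u\colon A\to B$ is the sum of $A_m$, a shifted copy of $B_m$, and $B_m$. On page $r$ the differential is
\[
(a,b',b)\mapsto (d_ra,\ b-u_ra-d_rb',\ d_rb).
\]
The substitution $c=b-u_m(a)$ splits this object as $A\oplus CB$, where the differential on page $r$ of $CB$ is $(c,b')\mapsto(d_rc,\ c-d_rb')$. Thus $CB$ is the analogue for spectral sequences of the cone used in~\cite[Proposition 3.13]{CELW20}. Paths and cones therefore give the same factorization in different coordinates. Both require one to twist the differential on several copies of $B$ and to verify the homology of the result. The construction $QB$ avoids this step.

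\subsection{Lifting properties}

The factorization~\eqref{E:factor} is not isomorphic to the previous one in general, and it has an additional property. It is shown in~\cite[Section 5.5]{LW24} that morphisms from discs of length at most $r$ lift along $r$-fibrations. Lifting one summand at a time, we see that our morphism $i$ has the left lifting property with respect to all $r$-fibrations.

This can fail for the mapping path space. Take $R=\ZZ$, let every page of $B$ be $\ZZ/2$ in bidegree $(0,0)$, and consider $u\colon 0\to B$. If $0\to CB$ had the lifting property, then $\varepsilon\colon Q(CB)\to CB$ would have a section. But page $0$ of $CB$ is nonzero and killed by $2$, whereas page $0$ of $Q(CB)$ is free.

On the other hand, $QB$ is much larger than $CB$. The explicit path object of~\cite{LW24} also underlies the notion of $r$-homotopy studied there, which we have not treated.

\end{document}
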